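\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newcommand{\foorp}{\hspace*{\fill}\rule{5pt}{5pt}}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bf Proof:}]}%
{\foorp\end{trivlist}}

\title{The Chern Subring of an Extraspecial Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the extraspecial group of order $p^{2n+1}$ and exponent~$p$. For
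all $n$ and all primes $p\geq5$ we determine the ring $\ch(G)$ generated by
Chern classes in the mod-$p$ cohomology of $G$ modulo its nilradical. As a
module over the subring of Tezuka and Yagita, it is generated by the Chern
classes of one faithful irreducible representation. We obtain a minimal
presentation, the Poincar\'e series and the depth. For every odd~$p$ we also
give a criterion for an element of $\ch(G)$ to lie in the Tezuka--Yagita
subring. This completes, for $p\geq5$, a project begun by Green and Leary.
\end{abstract}

\paragraph{Introduction}
The cohomology rings of the extraspecial $2$-groups have been known since
Quillen's paper~\cite{Quillen:mod-2}. For odd primes the corresponding problem
is much harder. The group of order $p^3$ and exponent $p$ was treated by
Lewis~\cite{Lewis} and Leary~\cite{Leary}. For the group $G=p^{1+2n}_+$ in
general, Tezuka and Yagita~\cite{TY} found a subring which contains a power of
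every cohomology class; see also the survey~\cite{BC}.

To get beyond a description up to inseparable isogeny, Green and
Leary~\cite{GL} studied the subring $\ch(G)$ generated by Chern classes in the
cohomology ring modulo nilradical. They showed that it has $3n+1$ generators.
These are the first Chern classes $\alpha_i$, $\beta_i$ of $2n$
one-dimensional representations, the top Chern class $\zeta$ of a faithful
irreducible representation $\rho$, and the classes $k_r=c_{p^n-p^r}(\rho)$ for
$0\leq r\leq n-1$. Green and Leary posed the problem of finding all the
relations between these generators, and Green~\cite{Green} solved it for
$n=2$. For larger $n$, progress has concerned the ring $\T$ generated by the
$\alpha_i$ and $\beta_i$. Green and Minh~\cite{GM} proved that $k_r^p$ lies
in~$\T$, and Minh~\cite{Minh} decided which monomials in the $k_r$ do so. As
far as we know, neither a presentation of $\ch(G)$ nor its Poincar\'e series
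has been found for any $n\geq3$.

The group of order $p^3$ shows what to expect. Its ring $\ch(G)$ is defined by
two relations which are linear in $k_0$, and one which is quadratic:
\[
\alpha^p+\alpha k_0=0,\qquad \beta^p+\beta k_0=0,\qquad
(k_0+\alpha^{p-1})(k_0+\beta^{p-1})=0 .
\]
We prove that this pattern persists for all $n$ when $p\geq5$. Every product
$k_rk_s$ is a $\T$-linear combination of $1,k_0,\dots,k_{n-1}$, and all linear
relations between these $n+1$ elements follow from the identities
\begin{equation}\label{eqn:GL}
x^{p^n}+x^{p^{n-1}}k_{n-1}+\dots+x^pk_1+xk_0=0
\qquad(x=\alpha_i,\ \beta_i)
\end{equation}
of \cite[Lemma~10]{GL}. Theorem~\ref{thm:main}, our main result, gives the
resulting minimal presentation and a closed formula for the Poincar\'e series.
It also shows that $\ch(G)$ has depth $n$ and dimension $n+1$ when $n\geq2$.

The idea is to leave out the last of the $n$ relations which define~$\T$. Over
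the complete intersection that remains, the module defined by
(\ref{eqn:GL}) has a free resolution of length two, built from the Frobenius
twists of a generic vector. Such a short resolution leaves no room for torsion,
and so there are no further linear relations. It also reduces the question of
products to a question in codimension two, and hence to the group of
order~$p^5$.

The paper is arranged as follows. After recalling what we need about Dickson
invariants and Chern classes, we construct the resolution in
Theorem~\ref{thm:linear}. Theorem~\ref{thm:criterion} says which elements of
$\ch(G)$ lie in~$\T$, and contains Minh's theorem as a special case. These two
results hold for every odd~$p$. Products are treated in
Theorem~\ref{thm:products}, and the main theorem follows. We end by showing
that the hypothesis $p\geq5$ is necessary, and by applying the result on
products to all $p$-groups with commutator subgroup of order~$p$.

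Three limitations should be stated. We determine the Chern subring, which is in
general smaller than the whole cohomology ring modulo nilradical~\cite{GM}. For
$p=3$ we find the linear relations, but not a full presentation. Finally, the
coefficients in the quadratic relations are specified by an interpolation
condition, not by a closed formula.

\paragraph{Dickson invariants}
Throughout, $p$ is an odd prime. The facts in this section can be found in
\cite[Chapter~8]{Benson}. Let $V$ be a finite $\f$-subspace of an integral
domain of characteristic~$p$, and set
\[
P_V(X)=\prod_{v\in V}(X-v).
\]
Only the monomials $X^{p^r}$ occur in $P_V$, so $P_V$ is an $\f$-linear
function. If $W$ is a subspace of $V$, then
\begin{equation}\label{eqn:compose}
P_V(X)=P_{P_W(V)}\bigl(P_W(X)\bigr).
\end{equation}
In particular, if $V=W\oplus\f\ell$, then
\begin{equation}\label{eqn:step}
P_V(X)=P_W(X)^p-P_W(\ell)^{p-1}P_W(X).
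\end{equation}
Elements $x_1,\dots,x_m$ of a field of characteristic $p$ are linearly
independent over $\f$ if and only if the \emph{Moore determinant}
$\det\bigl(x_i^{p^{j-1}}\bigr)_{1\leq i,j\leq m}$ is nonzero.

Let $U$ be an $m$-dimensional $\f$-vector space. Define elements $d_r(U)$ of the
symmetric algebra $S(U^*)$ by
\[
P_{U^*}(X)=\sum_{r=0}^m d_r(U)X^{p^r},
\]
and put $d_{-1}(U)=0$. Then $d_m(U)=1$. Up to sign,
$d_0(U),\dots,d_{m-1}(U)$ are the Dickson invariants, and they are
algebraically independent. If $U$ has codimension $c$ in a space $I$, then
$P_{I^*}(X)$ restricts to $P_{U^*}(X)^{p^c}$.

\paragraph{Chern classes for extraspecial groups}
For a finite group $H$, write $h^*(H)$ for the quotient of $\mathrm{H}^*(H,\f)$
by its nilradical, and $\ch(H)$ for the subring generated by Chern classes. We
halve all degrees, so that $c_j$ has degree~$j$. If $H$ is elementary abelian
then $h^*(H)=S(H^*)$. By a theorem of Quillen~\cite{Quillen}, an element of
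$h^*(H)$ is zero if it restricts to zero on every elementary abelian
$p$-subgroup.

Let $G$ be the extraspecial group of order $p^{2n+1}$ and exponent $p$, with
centre~$N$. The commutator induces a nondegenerate symplectic form $b$ on
$E=G/N$. Choose a symplectic basis $A_1,B_1,\dots,A_n,B_n$ with
$b(A_i,B_j)=\delta_{ij}$, and let $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ be
the dual basis. Put $S=S(E^*)$ and
\[
R_j=\sum_{i=1}^n\bigl(\alpha_i\beta_i^{p^j}-\alpha_i^{p^j}\beta_i\bigr)\in S .
\]
The maximal elementary abelian subgroups of $G$ are the preimages $M$ of the
\emph{Lagrangians} $I$ of $E$, that is, of the totally isotropic subspaces of
dimension~$n$.

Fix an irreducible representation $\rho$ of degree~$p^n$. Define
$\zeta=c_{p^n}(\rho)$, and $k_r=c_{p^n-p^r}(\rho)$ for $0\leq r\leq n$. Thus
$k_n=1$, and $k_r=(-1)^{n-r}\kappa_r$ in the notation of~\cite{GL}. Let $\T$ be
the image of inflation $S\to h^*(G)$.

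\begin{theorem}\label{thm:known}
\begin{enumerate}
\item {\em (Tezuka--Yagita~\cite{TY}; see \cite[Theorem~8]{GL})} The kernel of
$S\to\T$ is generated by $R_1,\dots,R_n$.
\item {\em (Green--Leary \cite[Proposition~7]{GL})} The ring $\ch(G)$ is
generated by $\T$, the $k_r$ and~$\zeta$. The restriction of $k_r$ to $M$ is
$d_r(I)\in S(I^*)\subset S(M^*)$, and the restriction of $\zeta$ to $N$ is
nonzero.\foorp
\end{enumerate}
\end{theorem}

Let $\Lin$ be the $\T$-module spanned by $k_0,\dots,k_n$, and let $\C$ be the
$\T$-algebra which they generate. By Quillen's theorem we may regard these as
subsets
\[
\T\subseteq\Lin\subseteq\C\subseteq\Pi=\prod_I S(I^*),
\]
where $I$ runs over the Lagrangians. The restriction of $\zeta$ to $M$ is
transcendental over $S(I^*)$, and so
\begin{equation}\label{eqn:zeta}
\ch(G)=\C[\zeta]\quad\text{is a polynomial ring over $\C$.}
\end{equation}
It is therefore $\C$ that we have to determine.

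For a totally isotropic subspace $U$ of $E$, let $\pr_U$ denote the kernel of
restriction to $S(U^*)$, either in $S$ or in a quotient of~$S$. The ring $\T$
is reduced of dimension $n$, and its minimal primes are the~$\pr_I$. Hence
$R_1,\dots,R_n$ is a regular sequence, and $\T$ is Cohen--Macaulay. So is
\[
A=S/(R_1,\dots,R_{n-1}),
\]
which has dimension $n+1$. We write $\U$ for the set of totally isotropic
subspaces of dimension $n-1$.

\paragraph{Frobenius twists}
Let $K$ be a commutative $\f$-algebra. For $w\in E\otimes K$, let $w^{(j)}$ be
the vector obtained by raising the coordinates of $w$ to the power~$p^j$. Then
\begin{equation}\label{eqn:gram}
b\bigl(w^{(i)},w^{(j)}\bigr)=R_{j-i}(w)^{p^i}\qquad\text{for $i\leq j$.}
\end{equation}
If $K$ is a field, there is a smallest subspace $U_w$ of $E$ with
$w\in U_w\otimes K$. We call its dimension the \emph{rank} of~$w$.

\begin{lemma}\label{lem:twists}
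Let $K$ be a field, and let $w\in E\otimes K$ have rank~$m$. Then any $j$
consecutive twists $w^{(i)},\dots,w^{(i+j-1)}$ span a space of dimension
$\min(j,m)$. If $m\leq n$ and $R_1,\dots,R_{n-1}$ vanish at $w$, then $U_w$ is
totally isotropic.
\end{lemma}

\begin{proof}
Every twist of $w$ lies in $U_w\otimes K$. By the minimality of $U_w$, the
coordinates of $w$ in a basis of $U_w$ are linearly independent over~$\f$, and
so are their $p^i$-th powers. Their Moore determinant is nonzero, so any $m$
consecutive twists form a basis of $U_w\otimes K$. This proves the first
statement, and the second follows from~(\ref{eqn:gram}).
\end{proof}

Let $v=\sum_i(A_i\otimes\alpha_i+B_i\otimes\beta_i)\in E\otimes A$ be the
generic vector, and let $0\leq m\leq n$. By the lemma, $v$ has rank at most $m$
over the residue field of a prime $\pr$ of $A$ if and only if $\pr$ contains
$\pr_U$ for some totally isotropic $U$ of dimension~$m$. Consequently:
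\begin{quote}
$(*)$\quad The maximal minors of the matrix formed by $m+1$ consecutive twists
of $v$ generate an ideal of $A$ whose minimal primes are the $\pr_U$ with
$\dim U=m$. This ideal has grade $n+1-m$.
\end{quote}

\paragraph{The linear relations}
We use the exactness criterion of Buchsbaum and Eisenbud~\cite{BE} in the
following form. A complex
$0\to F_2\stackrel{\varphi}{\to}F_1\stackrel{\mu}{\to}F_0$ of finitely
generated free modules over a Noetherian ring is exact if the minors of
$\varphi$ of size $\rank F_2$ generate an ideal of grade at least two, and the
minors of $\mu$ of size $\rank F_1-\rank F_2$ generate an ideal of grade at
least one. For the other facts about depth that we need, see
\cite[Chapters 1 and~2]{BH}.

Let $e_0,\dots,e_n$ be a basis of $A^{n+1}$, and define
\[
\mu\colon E\otimes A\to A^{n+1},\qquad
\mu(w)=\sum_{j=0}^n b\bigl(w,v^{(j)}\bigr)e_j .
\]
If $w\in E$ and $x=b(w,-)\in E^*$, then $\mu(w)=\sum_jx^{p^j}e_j$. Define
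$\varphi\colon A^{n-1}\to E\otimes A$ by sending a basis to
$v^{(1)},\dots,v^{(n-1)}$, and $\theta\colon A^{n+1}\to\Lin$ by
$\theta(e_j)=k_j$.

\begin{theorem}\label{thm:linear}
For every odd $p$ and every $n\geq1$, the sequence
\[
0\longrightarrow A^{n-1}\stackrel{\varphi}{\longrightarrow}E\otimes A
\stackrel{\mu}{\longrightarrow}A^{n+1}\stackrel{\theta}{\longrightarrow}
\Lin\longrightarrow0
\]
is exact. In particular, the relations {\rm(\ref{eqn:GL})} generate all
$\T$-linear relations between $1,k_0,\dots,k_{n-1}$.
\end{theorem}

\begin{proof}
If $1\leq i\leq n-1$ and $0\leq j\leq n$, then $|i-j|\leq n-1$. So
$\mu\varphi=0$ by~(\ref{eqn:gram}). Also $\theta\mu=0$, because the component of
$\sum_jx^{p^j}k_j$ at $I$ is $P_{I^*}(x|_I)=0$. Since $b$ is nondegenerate,
$(*)$ shows that the maximal minors of $\mu$ have grade one. It also shows that
those of $\varphi$ have grade three when $n\geq2$; for $n=1$ there is no
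condition on~$\varphi$. Hence $\varphi$ and $\mu$ form a free resolution of
$L=\coker\mu$. It remains to prove that the surjection $L\to\Lin$ is injective.

Let $\pr$ be an associated prime of~$L$. By the Auslander--Buchsbaum formula,
$L_\pr$ has projective dimension $\hgt\pr$, so $\hgt\pr\leq2$. Then $\pr$
cannot contain all the maximal minors of~$\varphi$. Therefore $\varphi_\pr$ is a
split injection, and $\hgt\pr\leq1$. As $\pr$ lies in the support of $L$, it
contains the maximal minors of~$\mu$. By $(*)$, $\pr=\pr_I$ for some
Lagrangian~$I$.

At this prime the vectors $v^{(0)},\dots,v^{(n-1)}$ are linearly independent
over the residue field, so $L_\pr$ is generated by~$e_n$. Now $\mu(v)=R_ne_n$.
Thus $L_\pr$ is a quotient of $A_\pr/(R_n)=\T_\pr$, which is a field. Since
$e_n$ maps to $1$, the map $L_\pr\to\Lin_\pr$ is injective. So the kernel of
$L\to\Lin$ has no associated primes, and is zero.
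\end{proof}

The quotient of $\Lin$ by $\T$ has a similar resolution.

\begin{prop}\label{prop:Q}
The module $Q=\Lin/\T$ is Cohen--Macaulay of dimension $n-1$, and its
associated primes are the $\pr_U$ with $U\in\U$. For $\pr=\pr_U$, the module
$Q_\pr$ has length one and is generated by~$k_{n-1}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:linear}, $Q$ is the cokernel of the map
$\mu'\colon E\otimes A\to A^n$ obtained by omitting~$e_n$. Let
$\varphi'\colon A^n\to E\otimes A$ send a basis to $v^{(0)},\dots,v^{(n-1)}$.
Then $\mu'\varphi'=0$ by~(\ref{eqn:gram}). By $(*)$, the maximal minors of
either map generate an ideal of grade two, whose minimal primes are the $\pr_U$
with $U\in\U$. So $Q$ has a free resolution of length two and its support has
codimension two. This gives the first assertion.

Choose $x_1,\dots,x_{n-1}\in E^*$ restricting to a basis of~$U^*$. Let $W$ be
their span, and write
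\begin{equation}\label{eqn:W}
P_W(X)=\sum_{r=0}^{n-1}w_rX^{p^r},\qquad w_r\in S .
\end{equation}
Thus $w_{n-1}=1$, and $w_r$ restricts to $d_r(U)$. The Moore determinant of the
$x_i$ is a unit at~$\pr$. Therefore the $n-1$ relations
$\sum_{r<n}x_i^{p^r}k_r=0$ in $Q_\pr$ express each $k_r$ in terms of $k_{n-1}$.
Since $P_W(x_i)=0$, the solution is $k_r=w_rk_{n-1}$. If $\ell\in E^*$ vanishes
on $U$, then the relation for $\ell$ becomes $P_W(\ell)k_{n-1}=0$, and
$P_W(\ell)$ is a unit multiple of $\ell$ at~$\pr$. Such forms $\ell$
generate~$\pr$. Hence the nonzero cyclic module $Q_\pr$ is annihilated by~$\pr$.
\end{proof}

The next lemma allows us to test membership of $\T$ and of $\Lin$ locally.

\begin{lemma}\label{lem:ass}
As primes of $\T$, the associated primes of $\Pi/\T$ have height at most one,
and those of $\Pi/\Lin$ have height at most two.
\end{lemma}

\begin{proof}
Let $F$ be $\T$ or $\Lin$, and let $\pr$ be a prime of $\T$ of positive height.
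The associated primes of $\Pi$ are minimal, so $\depth\Pi_\pr\geq1$. If
$\depth F_\pr\geq2$, it follows that $\depth(\Pi/F)_\pr\geq1$, and then $\pr$ is
not associated to $\Pi/F$. Now $\depth\T_\pr=\hgt\pr$. Also,
Theorem~\ref{thm:linear} and the Auslander--Buchsbaum formula give
$\depth\Lin_\pr\geq\depth A_\pr-2=\hgt\pr-1$.
\end{proof}

\paragraph{Membership of the Tezuka--Yagita ring}
Let $K_0,\dots,K_{n-1}$ be indeterminates, with $K_r$ of degree $p^n-p^r$. For
$f\in S[K_0,\dots,K_{n-1}]$, write $f(k)$ for its value in~$\C$. If $U\in\U$,
then $k_r$ restricts to $U$ as $d_{r-1}(U)^p$. Accordingly, let
$f|_U\in S(U^*)$ be obtained by restricting the coefficients of $f$ to $U$ and
replacing $K_r$ by $d_{r-1}(U)^p$. Define
\[
\delta_U(f)=\sum_{r=0}^{n-1}d_r(U)\,
\frac{\partial f}{\partial K_r}\Big|_U\ \in S(U^*).
\]

\begin{theorem}\label{thm:criterion}
Let $p$ be odd. Then $f(k)$ lies in $\T$ if and only if $\delta_U(f)=0$ for
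every $U\in\U$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ass}, $f(k)\in\T$ if and only if $f(k)\in\T_\pr$ for all
primes $\pr$ of $\T$ of height at most one. If such a prime is not of the form
$\pr_U$ with $U\in\U$, then $Q_\pr=0$. In that case every $k_r$ lies in
$\T_\pr$, and there is no condition.

So let $\pr=\pr_U$, and take $W$ and $w_r$ as in~(\ref{eqn:W}), with
$w_{-1}=0$. Only the Lagrangians $I$ containing $U$ contribute to~$\Pi_\pr$. For
such an $I$, choose $\ell\in E^*$ which vanishes on $U$ but not on~$I$. Then
$I^*=W\oplus\f\ell$, and (\ref{eqn:step}) shows that
\begin{equation}\label{eqn:local}
k_r=w_{r-1}^p-\lambda w_r\qquad\text{in $\Pi_\pr$}\quad(0\leq r\leq n-1),
\end{equation}
where the component of $\lambda$ at $I$ is $P_W(\ell)^{p-1}$, for any such
choice of~$\ell$. Taking $r=n-1$, we see that $\lambda$ lies in $\Lin_\pr$ and
generates~$Q_\pr$. By Proposition~\ref{prop:Q}, for $a\in\T_\pr$ we have
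\begin{equation}\label{eqn:lambda}
a\lambda\in\T_\pr\quad\Longleftrightarrow\quad a\in\pr\T_\pr .
\end{equation}

The Lagrangians containing $U$ correspond to the lines in the plane
$U^\perp/U$. Choose $\ell_1,\ell_2\in E^*$ which vanish on $U$ and induce
coordinates on this plane. On each of these Lagrangians at least one $\ell_i$ is
nonzero, and therefore
\[
\bigl(\lambda-P_W(\ell_1)^{p-1}\bigr)\bigl(\lambda-P_W(\ell_2)^{p-1}\bigr)=0 .
\]
Both elements $P_W(\ell_i)$ lie in~$\pr$. Hence for every $j\geq2$ we have
$\lambda^j\in\pr\T_\pr\lambda+\T_\pr$, and so $\lambda^j\in\T_\pr$ by
(\ref{eqn:lambda}). Substituting (\ref{eqn:local}) into $f$ now gives
\[
f(k)\equiv-\lambda\sum_{r=0}^{n-1}w_r\,
\frac{\partial f}{\partial K_r}\bigl(w_{-1}^p,\dots,w_{n-2}^p\bigr)
\pmod{\T_\pr}.
\]
The sum restricts to $U$ as $\delta_U(f)$. By (\ref{eqn:lambda}), $f(k)$ lies in
$\T_\pr$ if and only if $\delta_U(f)=0$.
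\end{proof}

Taking $f$ with constant coefficients recovers Minh's description of the ring
$\f[k_0,\dots,k_{n-1}]\cap\T$, which he obtained using transfers and the Evens
norm.

\begin{coroll}
{\em (Minh~\cite{Minh})} Let $f\in\f[K_0,\dots,K_{n-1}]$. Then $f(k)\in\T$ if
and only if $f$ is the sum of a multiple of $K_0^2$ and a polynomial in
$K_1^p,\dots,K_{n-1}^p$.
\end{coroll}

\begin{proof}
Since $d_0(U),\dots,d_{n-2}(U)$ are algebraically independent and
$d_{n-1}(U)=1$, these $n$ elements are linearly independent over
$\f[d_0(U)^p,\dots,d_{n-2}(U)^p]$. So $\delta_U(f)=0$ if and only if every
$\partial f/\partial K_r$ vanishes on putting $K_0=0$. This is equivalent to the
stated condition.
\end{proof}

\paragraph{Products}
We now show that no products of the $k_r$ are needed to span~$\C$. The
inductive step uses the substitution $\ell\mapsto\ell^p-x^{p-1}\ell$. This
describes the Evens norm on first Chern classes, and it also underlies the
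recursive formulae of~\cite{Minh}.

\begin{theorem}\label{thm:products}
If $p\geq5$, or if $n=1$, then $\C=\Lin$.
\end{theorem}

\begin{proof}
We have to show that every product $k_rk_s$ lies in~$\Lin$, and we use induction
on~$n$. If $n=1$ then $K_0|_U=0$ and $\delta_U(K_0^2)=0$. So $k_0^2\in\T$ by
Theorem~\ref{thm:criterion}.

Let $n=2$, so that $\U$ consists of all the lines in~$E$. Take a basis
$x_1,\dots,x_4$ of $E^*$ and set
\[
c=\sum_{i=1}^4x_i^{(p-1)(p+1-i)}\prod_{j<i}\bigl(x_i^{p-1}-x_j^{p-1}\bigr).
\]
The exponents $(p-1)(p+1-i)$ are positive because $p\geq5$. On a line $U$ with
coordinate $z$, each $x_i^{p-1}$ restricts to $z^{p-1}$ or to zero. So only one
summand survives, namely that of the first $x_i$ which is nonzero on~$U$. Hence
$c$ restricts to $z^{p(p-1)}=-d_0(U)^p$. The polynomials $\nu_0=K_0$ and
$\nu_1=K_1+c$ therefore satisfy $\nu_r|_U=0$ for every~$U$. By the Leibniz rule
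$\delta_U(\nu_r\nu_s)=0$, and so $\nu_r(k)\nu_s(k)\in\T$. Expanding this product
shows that $k_rk_s\in\Lin$.

Now let $n\geq3$, and suppose that $\C/\Lin$ has an associated prime~$\pr$. By
Lemma~\ref{lem:ass} it has height at most two. Since $E^*$ generates an ideal of
height $n$, some $x\in E^*$ lies outside~$\pr$. We shall obtain a contradiction
by showing that $\Lin[x^{-1}]$ is closed under multiplication.

Choose the symplectic basis so that $x=\alpha_1$. Let $E'$ be the span of
$A_2,B_2,\dots,A_n,B_n$, and let $\T'$, $\Pi'$ and $k'_r$ be the corresponding
objects for~$E'$. Then $\ker x=B_1^\perp=\f B_1\oplus E'$. Let $I$ be a
Lagrangian on which $x$ is nonzero. It does not contain $B_1$, so projection
along $B_1$ maps $I\cap\ker x$ isomorphically onto a Lagrangian $I'$ of~$E'$.
This identifies $I'^*$ with $I^*/\f x$. The linear map
$\ell\mapsto\ell^p-x^{p-1}\ell$ on $I^*$ has kernel $\f x$, so it induces a ring
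homomorphism $S(I'^*)\to S(I^*)$. Taken together, these homomorphisms give a
ring homomorphism
\[
\sigma\colon\Pi'\longrightarrow\Pi_x=\prod_{x|_I\neq0}S(I^*).
\]
If $\ell$ is one of $\alpha_2,\beta_2,\dots,\alpha_n,\beta_n$, then
$\sigma(\ell)=\ell^p-x^{p-1}\ell$. Thus $\sigma(\T')$ lies in the image of~$\T$.

Apply (\ref{eqn:compose}) with $V=I^*$ and $W=\f x$. This gives
\[
\sum_{r=0}^nk_rX^{p^r}
=\sum_{r=0}^{n-1}\sigma(k'_r)\bigl(X^p-x^{p-1}X\bigr)^{p^r}
\]
over~$\Pi_x$. With the convention $k'_{-1}=k'_n=0$, we obtain
\[
k_r=\sigma(k'_{r-1})-x^{p^r(p-1)}\sigma(k'_r)\qquad(0\leq r\leq n).
\]
By descending induction on $r$, each $\sigma(k'_r)$ lies in the image of $\Lin$
in~$\Pi_x$. So this image is exactly the $\T$-span of
$\sigma(k'_0),\dots,\sigma(k'_{n-1})$. By the theorem for $E'$, that span is
closed under multiplication. Since $\Pi[x^{-1}]=\Pi_x[x^{-1}]$, the same is true
of $\Lin[x^{-1}]$, as required.
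\end{proof}

\paragraph{The presentation}
Let $p\geq5$, and let $0\leq r\leq s\leq n-1$. By Theorem~\ref{thm:products}
there are homogeneous elements $a_{rs}^0,\dots,a_{rs}^n$ of $S$ such that
\begin{equation}\label{eqn:quadratic}
k_rk_s=\sum_{j=0}^na_{rs}^jk_j .
\end{equation}
Theorem~\ref{thm:criterion} tells us what these coefficients are. For
$a_{rs}^0,\dots,a_{rs}^{n-1}$ we may take any homogeneous solution of the
interpolation problem
\begin{equation}\label{eqn:interpolate}
\sum_{j=0}^{n-1}a_{rs}^j|_U\,d_j(U)
=d_{r-1}(U)^pd_s(U)+d_{s-1}(U)^pd_r(U)\qquad\text{for all $U\in\U$.}
\end{equation}
The difference $k_rk_s-\sum_{j<n}a_{rs}^jk_j$ then lies in $\T$, and $a_{rs}^n$
is any homogeneous lift of it to~$S$. Fix one such choice for each pair $(r,s)$.

\begin{theorem}\label{thm:main}
Let $p\geq5$ and $n\geq1$, and let $G$ be the extraspecial group of order
$p^{2n+1}$ and exponent~$p$.
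\begin{enumerate}
\item As a module over $\T[\zeta]$, the ring $\ch(G)$ is generated by
$1,k_0,\dots,k_{n-1}$, subject only to the $2n$ relations~{\rm(\ref{eqn:GL})}.
\item As a commutative $\f$-algebra, $\ch(G)$ is generated by the $\alpha_i$,
the $\beta_i$, the classes $k_0,\dots,k_{n-1}$ and~$\zeta$. A minimal set of
defining relations consists of
\begin{itemize}
\item the $n-1$ relations $R_1=\dots=R_{n-1}=0$;
\item the $2n$ linear relations~{\rm(\ref{eqn:GL})};
\item the $n(n+1)/2$ quadratic relations~{\rm(\ref{eqn:quadratic})}.
\end{itemize}
\item The Poincar\'e series $\sum_j\dim\ch^{2j}(G)\,t^j$, where $2j$ is the
cohomological degree, equals
\[
\frac{\prod_{i=1}^{n-1}\bigl(1-t^{p^i+1}\bigr)}{(1-t)^{2n}\bigl(1-t^{p^n}\bigr)}
\left(1-t^{p^n+1}+\sum_{r=0}^{n-1}t^{p^n-p^r}\bigl(1-t^{p^r}\bigr)^2\right).
\]
\item The ring $\ch(G)$ has Krull dimension $n+1$. It is Cohen--Macaulay if
$n=1$, and has depth $n$ if $n\geq2$.
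\end{enumerate}
\end{theorem}

\begin{proof}
Part~1 follows from (\ref{eqn:zeta}) and Theorems \ref{thm:linear}
and~\ref{thm:products}.

For part~2 we may omit $\zeta$, by~(\ref{eqn:zeta}). Let $D$ be the quotient of
$S[K_0,\dots,K_{n-1}]$ by the listed relations. The first family makes $D$ an
$A$-algebra, and the third shows that $1,K_0,\dots,K_{n-1}$ span it as an
$A$-module. By the second, $D$ is a quotient of $\coker\mu$. The composite of
the surjections $\coker\mu\to D\to\C=\Lin$ is an isomorphism by
Theorem~\ref{thm:linear}. Hence $D\cong\C$.

We check minimality. The relations in the three families have degrees less than
$p^n$, equal to $p^n$, and greater than $p^n$ respectively. No $R_j$ is
redundant, since the $R_j$ form a regular sequence. The linear relations are
linearly independent modulo the $R_j$, as their terms $xK_0$ show. The
coefficient $a_{rs}^j$ has degree $p^n+p^j-p^r-p^s>0$. So putting all $\alpha_i$
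and $\beta_i$ equal to zero kills the first two families, and turns the third
into the distinct monomials $K_rK_s$. No quadratic relation is therefore
redundant.

In the resolution of Theorem~\ref{thm:linear}, the generators of the three free
modules have degrees $p^n-p^j$ $(0\leq j\leq n)$, then $p^n$ ($2n$ times), and
then $p^n+p^i$ $(1\leq i\leq n-1)$. So the Poincar\'e series of $\C$ is that of
$A$ multiplied by
\[
\sum_{j=0}^nt^{p^n-p^j}-2nt^{p^n}+\sum_{i=1}^{n-1}t^{p^n+p^i}.
\]
This is the last factor in part~3, which now follows from~(\ref{eqn:zeta}).

Finally, $\C$ is a finite extension of $\T$, so it has dimension~$n$. The
entries of $\varphi$ and $\mu$ have positive degree, so the resolution is
minimal. Its length is one if $n=1$ and two otherwise. By the
Auslander--Buchsbaum formula, $\C$ has depth $1$ if $n=1$ and depth $n-1$
otherwise. Adjoining $\zeta$ raises the depth and the dimension by one.
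\end{proof}

\paragraph{Remark:}
The explicit module presentation in part~1 already determines the ring. Indeed
$\Lin$ embeds in the total ring of fractions of~$\T$, so it admits at most one
$\T$-bilinear multiplication with identity element~$k_n$.

\paragraph{The prime three}
Theorems \ref{thm:linear} and~\ref{thm:criterion} are valid for $p=3$, but
Theorem~\ref{thm:products} fails whenever $n\geq2$. The obstruction is of
Chevalley--Warning type.

\begin{prop}
If $p=3$ and $n\geq2$, then $k_{n-1}^2$ does not lie in~$\Lin$.
\end{prop}

\begin{proof}
Suppose that it does. By Theorem~\ref{thm:criterion} there are $a_j\in S$ with
\begin{equation}\label{eqn:three}
2d_{n-2}(U)^3=\sum_{j=0}^{n-1}a_j|_U\,d_j(U)\qquad\text{for all $U\in\U$.}
\end{equation}
Let $U_0$ be the span of $A_3,\dots,A_n$, and let $E_0$ be the span of
$A_1,B_1,A_2,B_2$. For each nonzero $e\in E_0$ take $U=U_0\oplus\mathbb{F}_3e$,
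and identify $S(U^*)$ with $S(U_0^*)[z]$, where $z$ is the coordinate along~$e$.
By (\ref{eqn:step}),
\[
d_j(U)=d_{j-1}(U_0)^3-y\,d_j(U_0),\qquad\text{where }y=P_{U_0^*}(z)^2 .
\]
The polynomial $y\in S(U_0^*)[z]$ does not depend on~$e$. Its lowest term is
$y_2z^2$, with $y_2=d_0(U_0)^2\neq0$. As $d_{n-2}(U_0)=1$, equation
(\ref{eqn:three}) takes the form
\[
y^3=f(ze)+g(ze)\,y ,
\]
where $f$ and $g$ are polynomials on $E_0$ with coefficients in $S(U_0^*)$,
independent of~$e$.

Sum this equation over the $80$ nonzero vectors~$e$. A monomial of degree
between $1$ and $7$ vanishes at the origin and has sum zero over
$\mathbb{F}_3^4$. Since $80$ is prime to~$3$, we get
$y^3\equiv f(0)+g(0)y\pmod{z^8}$. The coefficient of $z^2$ gives $g(0)=0$, and
then that of $z^6$ gives $y_2^3=0$. This is a contradiction.
\end{proof}

\paragraph{Other groups}
The relations in $\C$ hold in a wider class of groups, which includes the
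extraspecial groups of exponent~$p^2$ and the almost extraspecial groups.

\begin{coroll}
Let $p\geq5$, and let $H$ be a finite $p$-group whose commutator subgroup has
order~$p$. Write $|H:Z(H)|=p^{2n}$, and let $\rho$ be a nonlinear irreducible
representation of~$H$. Then $\ch(H)$ is generated by the $n+1$ classes
$c_{p^n-p^r}(\rho)$, $0\leq r\leq n$, as a module over the subring generated by
the top Chern classes of the irreducible representations.
\end{coroll}

\begin{proof}
The commutator subgroup is central, and the commutator makes $E=H/Z(H)$ a
nondegenerate symplectic space over~$\f$. First Chern classes of characters of
$E$ give a map $S\to\ch(H)$. Let $\rho'$ be any nonlinear irreducible
representation. A noncentral element is conjugate to each of its multiples by a
commutator, so the character of $\rho'$ vanishes outside $Z(H)$. By the
orthogonality relations, $\rho'$ has degree~$p^n$.

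Let $B$ be an elementary abelian subgroup of~$H$. Its image $U$ in $E$ is
totally isotropic, say of dimension~$m$. The restriction of $\rho'$ to $B$
consists of $p^{n-m}$ copies of each character in one coset $\chi+U^*$ of $U^*$
in~$B^*$. Its total Chern class is therefore
\[
P_{U^*}(1+\chi)^{p^{n-m}}=P_{U^*}(1)^{p^{n-m}}+P_{U^*}(\chi)^{p^{n-m}} .
\]
The last term is homogeneous of degree~$p^n$. Choosing a Lagrangian which
contains $U$, we see that $c_{p^n-p^r}(\rho')$ restricts to $B$ as the
restriction of $k_r$ to~$U$. The remaining classes $c_j(\rho')$ with $0<j<p^n$
restrict to zero.

By Quillen's theorem, these remaining classes vanish in $h^*(H)$, and
$c_{p^n-p^r}(\rho')=c_{p^n-p^r}(\rho)$. By the same theorem, the classes
$c_{p^n-p^r}(\rho)$ satisfy the relations~(\ref{eqn:quadratic}). The Chern
classes of the irreducible representations generate $\ch(H)$, and the result
follows.
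\end{proof}

\end{document}
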